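\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\capar}{\mathrm{cap}_{\mathrm{Rob}}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic expansions of the voltage potential under small Robin perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnetier, Dapogny and Moskalenko have determined the first-order effect, on the solution to the conductivity equation, of a Robin condition with arbitrary admittance imposed on a small part of a Neumann or Dirichlet boundary. We give one short proof of both their expansions. The remainder is a value of a symmetric bilinear form. This form is nonnegative by the maximum principle, and expanding one square bounds it by the squared $L^2$ norm of the equilibrium potential. No norm of the perturbed potential has to be estimated, and the argument works in every dimension.
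\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A defect that occupies a small part of a conductor, or of its boundary, changes the voltage only slightly. The leading term of this change tells what measurements can reveal about the defect, and where a designer should place one. We study this term for the model problem
\begin{equation}\label{eq.bg}
\left\{\begin{array}{rcll}
-\dv(\gamma\nabla u_0)&=&f&\text{in }\Omega,\\
u_0&=&0&\text{on }\Gamma_D,\\
\gamma\,\partial_n u_0&=&0&\text{on }\Gamma_N,
\end{array}\right.
\end{equation}
where $\Omega$ is a smooth bounded domain and $\partial_n$ is the outer normal derivative.
\medskip

\noindent\textbf{Volumic perturbations.}
Capdeboscq and Vogelius \cite{CV} treated changes of $\gamma$ on sets of small volume and arbitrary shape. Along a subsequence, the first correction is the volume times an integral against a limiting measure. For Dirichlet eigenvalues of manifolds with small holes, Courtois \cite{Co} obtained a formula of the same kind, in terms of the capacity and the equilibrium measure of the hole. That analysis was revisited by Abatangelo, Felli, Hillairet and L\'ena \cite{AFHL}.
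\medskip

\noindent\textbf{Perturbations of boundary conditions.}
Bonnetier, Dapogny and Vogelius \cite{BDV} found the corresponding formulas when Dirichlet and Neumann conditions are exchanged on a small set $\omega_\e\subset\partial\Omega$. The work closest to ours is that of Bonnetier, Dapogny and Moskalenko \cite{BDM}, in which $\omega_\e$ carries a Robin condition with an arbitrary admittance $k_\e>0$. Their expansions are Theorem 3.1 of \cite{BDM}, for $\omega_\e\subset\Gamma_N$, and Theorem 3.4, for $\omega_\e\subset\Gamma_D$.

The two cases are proved separately there. Each requires an $H^1$ estimate for a Robin problem with general data, then an improved $L^2$ estimate. The latter comes from Aubin--Nitsche duality, $H^3$ regularity and the embedding $H^3\subset\calC^1$ in dimensions $2$ and $3$. A compensated compactness computation finally produces remainders that these estimates control.
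\medskip

\noindent\textbf{Contents of this article.}
We replace these three steps, in both cases at once, by one inequality. Let $S$ map a Robin datum on $\omega_\e$ to the potential that it generates, and let $p=S1$ be the equilibrium potential. With $\langle\cdot,\cdot\rangle$ a suitable multiple of the inner product of $L^2(\omega_\e)$, every smooth function $g$ satisfies
\begin{equation}\label{eq.intro}
0\;\le\;\langle g^2,p\rangle-\langle g,Sg\rangle\;\le\;\int_\Omega\gamma\,p^2\,|\nabla g|^2\dd x .
\end{equation}
Up to sign, the remainder in either expansion is the polarization of the middle expression, evaluated at two fixed smooth functions. It is therefore $O(\|p\|^2_{L^2(\Omega)})$, which Rellich's theorem shows to be negligible.

The ideas behind \eqref{eq.intro} are classical. The lower bound is the positivity of the jump part in the Beurling--Deny decomposition, see \cite{FOT,CFY}; we obtain it from the usual proof of the Cauchy--Schwarz inequality for positive operators. The upper bound uses the identity behind the ground state representation, see e.g.\ \cite{FS}. Products of a smooth function and a capacitary potential are familiar test functions since \cite{CM}. That the $L^2$ norm of such a potential is negligible compared with its energy norm is also used in \cite{AFHL}. Like \cite{BDV,BDM}, we use the Green's function and extract a limiting measure, and like \cite{BDM} we use the maximum principle. Our contribution is to treat the remainder as a nonnegative form, so that a one-sided variational bound suffices. In \cite{BDM}, and in \cite[Lemma 2.1]{AFHL}, the remainders contain the potential generated by a general datum, which must then be estimated.

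The article \cite{BDM} also compares the Robin capacities with other measures of smallness. Those results play no role in the expansions, and we do not revisit them.
\medskip

\noindent\textbf{Organization of the article.}
Section \ref{sec.setting} fixes the notation and Section \ref{sec.results} states the two expansions. They are proved together in Section \ref{sec.proofs}.

\section{Setting of the problem and preliminaries}\label{sec.setting}

\noindent We put the two perturbed problems in a common variational form, then recall the Robin capacities of \cite{BDM}.

\subsection{Statement of the problems}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain with $\partial\Omega=\overline{\Gamma_D}\cup\overline{\Gamma_N}$, where $\Gamma_D$ and $\Gamma_N$ are disjoint, nonempty and relatively open. Let $f,\gamma\in\calC^\infty(\overline\Omega)$, with $0<\gamma^-\le\gamma\le\gamma^+$. We write $H^1_{\Gamma_D}(\Omega)$ for the space of $H^1$ functions whose trace vanishes on $\Gamma_D$.

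We use standard elliptic regularity for the background problem, see \cite{GT}. The solution $z\in H^1_{\Gamma_D}(\Omega)$ to \eqref{eq.bg} with a source $F\in\calC^\infty(\overline\Omega)$ is smooth on $\Omega\cup\Gamma_D\cup\Gamma_N$, and
\begin{equation}\label{eq.G}
z(y)=\int_\Omega G(x,y)F(x)\dd x .
\end{equation}
The Green's function $G$ is symmetric, and it is smooth off the diagonal in $\Omega\times(\Omega\cup\Gamma_D\cup\Gamma_N)$.

Fix a nonempty compact set $K$, in one of the two situations
\[
\text{(N)}\quad K\subset\Gamma_N,\qquad\qquad\text{(D)}\quad K\subset\Gamma_D .
\]
For a measurable set $\omega\subset K$ and a number $k>0$, put
\begin{gather*}
V=\{v\in H^1(\Omega):\ v=0\text{ a.e. on }\Gamma_D\setminus\omega\},\\
a(u,v)=\int_\Omega\gamma\nabla u\cdot\nabla v\dd x,\qquad
b(u,v)=a(u,v)+k\int_\omega uv\dd s .
\end{gather*}
On $V$ we have $b(v,v)\ge\gamma^-\|\nabla v\|^2_{L^2(\Omega)}+k\|v\|^2_{L^2(\Gamma_D)}$, so $b$ is coercive by Friedrichs' inequality. The perturbed potential is the unique $u\in V$ such that
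\begin{equation}\label{eq.u}
b(u,v)=\int_\Omega fv\dd x\qquad\text{for all }v\in V .
\end{equation}
This is the weak form of \eqref{eq.bg} with the boundary condition on $\omega$ changed to $\gamma\,\partial_nu+ku=0$.

\subsection{Robin capacities and equilibrium distributions}

Set $\lambda=k$ in case (N) and $\lambda=1$ in case (D), and write
\[
\langle g,h\rangle=\lambda\int_\omega gh\dd s .
\]
For $g\in\calC^\infty(\overline\Omega)$, define $Sg\in V$ by
\begin{equation}\label{eq.S}
b(Sg,v)=\langle g,v\rangle\qquad\text{for all }v\in V .
\end{equation}
The equilibrium potential is $p=S1$. It satisfies $\gamma\,\partial_np+kp=\lambda$ on $\omega$, and it is called $\chi$ in case (N) and $\xi$ in case (D) in \cite{BDM}. The Robin--Neumann and Robin--Dirichlet capacities are, respectively,
\[
\capar^N(\omega,k)=k\int_\omega(1-p)\dd s
\qquad\text{and}\qquad
\capar^D(\omega,k)=\int_\omega p\dd s .
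\]

\section{Statement of the main results}\label{sec.results}

\noindent In both statements, $\omega_\e$ is any sequence of measurable subsets of $K$ and $k_\e$ is any sequence of positive numbers. We denote by $u_\e$ the corresponding solution to \eqref{eq.u}.

\subsection{Robin perturbation of the Neumann boundary}

\begin{theorem}[{\cite[Theorem 3.1]{BDM}}]\label{thmN}
Let $K\subset\Gamma_N$, and suppose that $c_\e:=\capar^N(\omega_\e,k_\e)\to0$. There are a subsequence and a Radon probability measure $\mu$ on $K$ such that, for every $x\in\Omega$,
\[
u_\e(x)=u_0(x)-c_\e\int_K u_0(y)\,G(x,y)\dd\mu(y)+o(c_\e).
\]
\end{theorem}

\subsection{Robin perturbation of the Dirichlet boundary}

\begin{theorem}[{\cite[Theorem 3.4]{BDM}}]\label{thmD}
Let $K\subset\Gamma_D$, and suppose that $c_\e:=\capar^D(\omega_\e,k_\e)\to0$. There are a subsequence and a Radon probability measure $\mu$ on $K$ such that, for every $x\in\Omega$,
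\[
u_\e(x)=u_0(x)+c_\e\int_K\gamma(y)^2\,\partial_nu_0(y)\,\partial_{n_y}G(x,y)\dd\mu(y)+o(c_\e).
\]
\end{theorem}

\begin{remark}
The statement printed in \cite[Theorem 3.4]{BDM} has only one factor $\gamma$. This is a misprint: the last display of its proof has both factors, as above. The source term is written with the opposite sign in \cite{BDM}, which affects neither formula.
\end{remark}

\section{Proofs of the results about Robin perturbations}\label{sec.proofs}

\noindent We treat (N) and (D) together, keeping $\omega$ and $k$ fixed until Section \ref{sec.end}. For smooth $g$, define a function $Qg$ on $\omega$ by
\[
Qg=k(g-Sg)\quad\text{in case (N)},\qquad\qquad Qg=Sg\quad\text{in case (D)}.
\]
In either case, the Robin capacity is then $c=\int_\omega Q1\dd s$.

\subsection{Preliminary estimates}

We start with the weak maximum principle.

\begin{lemma}\label{lem.max}
If $g\ge0$, then $Sg\ge0$. Moreover, $Q1\ge0$ and $a(p,p)\le c$.
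\end{lemma}

\begin{proof}
For $g\ge0$ and $w=\min(Sg,0)\in V$, we have $b(w,w)=b(Sg,w)=\langle g,w\rangle\le0$, so $w=0$.

In case (D), this gives $Q1=p\ge0$, and we have $a(p,p)\le b(p,p)=c$.

In case (N), we have $a(p,v)=k\int_\omega(1-p)v\dd s$ for all $v\in H^1_{\Gamma_D}(\Omega)$. The choice $v=\max(p-1,0)$ gives $a(v,v)\le0$, so $p\le1$ and $Q1\ge0$. The choice $v=p$ then gives $a(p,p)\le c$.
\end{proof}

The next lemma is the heart of the proof. It concerns the bilinear form
\[
B(g,h)=\langle gh,p\rangle-\langle h,Sg\rangle,\qquad g,h\in\calC^\infty(\overline\Omega).
\]
This form is symmetric, because \eqref{eq.S} implies
\begin{equation}\label{eq.sym}
\langle h,Sg\rangle=b(Sh,Sg)=\langle g,Sh\rangle .
\end{equation}

\begin{lemma}\label{lem.key}
For all $g,h\in\calC^\infty(\overline\Omega)$,
\begin{equation}\label{eq.key}
0\le B(g,g)\le\int_\Omega\gamma\,p^2|\nabla g|^2\dd x ,
\end{equation}
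and consequently
\begin{equation}\label{eq.CS}
|B(g,h)|\le\gamma^+\,\|\nabla g\|_{L^\infty(\Omega)}\,\|\nabla h\|_{L^\infty(\Omega)}\,\|p\|_{L^2(\Omega)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Proof of the lower bound.} For each $t\in\R$, Lemma \ref{lem.max} gives
\[
S(g^2)-2t\,Sg+t^2p=S\big((g-t)^2\big)\ge0\qquad\text{a.e. on }\omega .
\]
At almost every $y\in\omega$, the left-hand side is thus nonnegative for all rational $t$, hence for all real $t$. Take $t=g(y)$, integrate over $\omega$ and use \eqref{eq.sym}:
\[
0\le\langle1,S(g^2)\rangle-2\langle g,Sg\rangle+\langle g^2,p\rangle=2B(g,g).
\]

\noindent\textit{Proof of the upper bound.} The functions $gp$ and $g^2p$ lie in $V$, and
$|\nabla(gp)|^2=\nabla p\cdot\nabla(g^2p)+p^2|\nabla g|^2$. Hence
\[
b(gp,gp)=b(p,g^2p)+\int_\Omega\gamma\,p^2|\nabla g|^2\dd x
=\langle g^2,p\rangle+\int_\Omega\gamma\,p^2|\nabla g|^2\dd x .
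\]
Expanding a square with the help of \eqref{eq.S}, we obtain
\[
0\le b(Sg-gp,Sg-gp)=\langle g,Sg\rangle-2\langle g^2,p\rangle+b(gp,gp)
=\int_\Omega\gamma\,p^2|\nabla g|^2\dd x-B(g,g).
\]

Finally, since $B$ is symmetric and nonnegative, $B(g,h)^2\le B(g,g)B(h,h)$. This gives \eqref{eq.CS}.
\end{proof}

\subsection{The representation formula}

For $x\in\Omega$, define two functions on $K$ by
\[
\begin{array}{lll}
g_0=u_0,&\quad h_x=G(x,\cdot)&\quad\text{in case (N)},\\[3pt]
g_0=\gamma\,\partial_nu_0,&\quad h_x=-\gamma\,\partial_{n_y}G(x,\cdot)&\quad\text{in case (D)}.
\end{array}
\]
These expressions are smooth on a neighborhood of $K$ in $\partial\Omega$. We may therefore extend $g_0$ and $h_x$ from $K$ to functions in $\calC^\infty(\overline\Omega)$ that do not depend on $\omega$ or $k$. The following lemma is the usual Green's representation in this notation.

\begin{lemma}\label{lem.rep}
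We have $u=u_0-Sg_0$. For all $g\in\calC^\infty(\overline\Omega)$ and $x\in\Omega$,
\begin{equation}\label{eq.rep}
Sg(x)=\int_\omega h_x\,Qg\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The background solution $z$ with source $F\in\calC^\infty(\overline\Omega)$ belongs to $V$ and satisfies
\begin{equation}\label{eq.green}
a(z,v)=\int_\Omega Fv\dd x+\int_\omega\gamma\,\partial_nz\;v\dd s\qquad\text{for all }v\in V .
\end{equation}
In case (N) this is the definition of $z$. In case (D), take a smooth cut-off $\eta$, equal to $1$ on $K$ and supported in $\Omega\cup\Gamma_D$. Then Green's formula applies to $\eta v$, and the definition of $z$ applies to $(1-\eta)v\in H^1_{\Gamma_D}(\Omega)$.

On $\omega$, we have $\partial_nz=0$ in case (N) and $z=0$ in case (D). Taking $F=f$ in \eqref{eq.green} and subtracting \eqref{eq.u} therefore gives
\[
b(u_0-u,v)=\int_\omega(\gamma\,\partial_nu_0+ku_0)\,v\dd s=\langle g_0,v\rangle ,
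\]
that is, $u_0-u=Sg_0$.

Next, take $v=Sg$ in \eqref{eq.green}. By \eqref{eq.S}, the left-hand side equals $\int_\omega(\lambda g-kSg)z\dd s$. In both cases we obtain
\begin{equation}\label{eq.dual}
\int_\Omega F\,Sg\dd x=\int_\omega(z-\gamma\,\partial_nz)\,Qg\dd s .
\end{equation}
For $F\in\calC_c^\infty(\Omega)$ and $y\in K$, formula \eqref{eq.G} gives $(z-\gamma\,\partial_nz)(y)=\int_\Omega h_x(y)F(x)\dd x$. The two sides of \eqref{eq.rep} thus agree as distributions in $\Omega$, and both are continuous there.
\end{proof}

\subsection{Proof of Theorems \ref{thmN} and \ref{thmD}}\label{sec.end}

We add an index $\e$ to the objects attached to $(\omega_\e,k_\e)$. In the above notation, both theorems assert that
\begin{equation}\label{eq.goal}
u_\e(x)=u_0(x)-c_\e\int_Kg_0h_x\dd\mu+o(c_\e).
\end{equation}
By Lemma \ref{lem.max}, the measure $Q_\e1\dd s$ on $\omega_\e$ is nonnegative, with mass $c_\e$. We write it as $c_\e\mu_\e$, where $\mu_\e$ is a probability measure on $K$ (an arbitrary one if $c_\e=0$).
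\medskip

\noindent\textit{Step 1: We bound the remainder by $\|p_\e\|^2_{L^2(\Omega)}$.}
By the definitions of $Q$ and $B$,
\[
\int_\omega h\,Qg\dd s-\int_\omega gh\,Q1\dd s=\pm B(g,h),
\]
with the sign $+$ in case (N) and $-$ in case (D). Lemmas \ref{lem.rep} and \ref{lem.key} therefore give
\begin{equation}\label{eq.main}
\Big|\,u_\e(x)-u_0(x)+c_\e\int_Kg_0h_x\dd\mu_\e\Big|=|B_\e(g_0,h_x)|\le C_x\,\|p_\e\|^2_{L^2(\Omega)},
\end{equation}
where $C_x=\gamma^+\|\nabla g_0\|_{L^\infty(\Omega)}\|\nabla h_x\|_{L^\infty(\Omega)}$ does not depend on $\e$.
\medskip

\noindent\textit{Step 2: We show that $\|p_\e\|^2_{L^2(\Omega)}=o(c_\e)$.}
Formula \eqref{eq.rep} with $g=1$ reads $p_\e(x)=c_\e\int_Kh_x\dd\mu_\e$. In particular $p_\e=0$ when $c_\e=0$, and we may disregard such indices. For the others, this formula shows that $w_\e=p_\e/\sqrt{c_\e}$ tends to $0$ uniformly on compact subsets of $\Omega$. By Lemma \ref{lem.max}, $a(w_\e,w_\e)\le1$. For a fixed ball $U\Subset\Omega$, the Poincar\'e inequality
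\[
\|w\|_{L^2(\Omega)}\le C\big(\|\nabla w\|_{L^2(\Omega)}+\|w\|_{L^2(U)}\big)
\]
then shows that $w_\e$ is bounded in $H^1(\Omega)$. By Rellich's theorem, the sequence is relatively compact in $L^2(\Omega)$. Its only possible limit point is $0$, so $\|w_\e\|_{L^2(\Omega)}\to0$.
\medskip

\noindent\textit{Step 3: We pass to the limit.}
Since $K$ is compact, a subsequence of $\mu_\e$ converges weakly-$*$ to a probability measure $\mu$ on $K$. Neither the subsequence nor $\mu$ depends on $x$ or $f$. As $g_0h_x$ is continuous on $K$, \eqref{eq.main} and Step 2 give \eqref{eq.goal} for every $x\in\Omega$. \qed

\begin{remark}\label{rem.rate}
Although the theorems do not need it, \eqref{eq.main} also gives rates. Let $d\in\{2,3\}$ and $c\le1$, and take $g=1$ in \eqref{eq.dual}.

In case (N), $H^2$ regularity near $K$ and the embedding $H^2\subset\calC^0$ give $\sup_K|z|\le C\|F\|_{L^2(\Omega)}$. Hence $\|p\|_{L^2(\Omega)}\le Cc$, and the left-hand side of \eqref{eq.main} is $O(c_\e^2)$.

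In case (D), the choice $F=1$ gives $\|p\|_{L^1(\Omega)}\le Cc$. Combine this with $a(p,p)\le c$ and the Gagliardo--Nirenberg inequality \cite{Ni}
\[
\|p\|_{L^2(\Omega)}\le C\|\nabla p\|_{L^2(\Omega)}^{d/(d+2)}\|p\|_{L^1(\Omega)}^{2/(d+2)}+C\|p\|_{L^1(\Omega)} .
\]
The left-hand side of \eqref{eq.main} is then $O(c_\e^{3/2})$ if $d=2$ and $O(c_\e^{7/5})$ if $d=3$.

The estimates of \cite{BDM} give $O(c_\e^{5/4})$ for the same quantity in both cases. All these rates concern the formula with $\mu_\e$; none is claimed for the convergence of $\mu_\e$ to $\mu$.
\end{remark}

\section{Conclusion and perspectives}

\noindent Both expansions follow from the two-sided inequality \eqref{eq.key}. This inequality contains no constant depending on $\omega$ or $k$, which explains why no assumption is needed on the shape of the sets or on the admittances. Its lower bound rests on the maximum principle, so an extension to systems such as linear elasticity would require another idea.

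\end{document}
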